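\documentclass[11pt,fleqn]{article}

\title{Small constants for fault-tolerant matroid median\\via ascending prices and dependent rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{xspace}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ball}{\mathrm{Ball}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ftm}{\textsf{FTMtMed}\xspace}
\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\maketitle

\begin{abstract}
In \emph{fault-tolerant matroid median}, the open facilities must be independent in a matroid, and every client pays for its $r$ nearest open facilities.
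We give a deterministic $(3+\eps)$-approximation for every $r$, and a randomized $(2+O(r^{-1/24}))$-approximation for large $r$.
Both are relative to the natural LP relaxation, whose integrality gap is at least $2$ for every $r$.
The gap therefore lies in $[2,3]$ and converges to $2$ as $r$ grows.
The best published ratios were $138+\eps$ in general and $7.081$ for $r=1$.
\end{abstract}

\section{Introduction}

An instance of fault-tolerant matroid median (\ftm) consists of clients $\calC$, facilities $\calF$ with opening costs $f_i\geq0$, a metric $d$ on $\calC\cup\calF$, a matroid $\calM$ on $\calF$, and an integer $r\geq1$.
A solution is an independent set $S$ of at least $r$ facilities.
Its cost is $\sum_{i\in S}f_i+\sum_{j\in\calC}d_r(j,S)$, where $d_r(j,S)$ is the sum of the $r$ smallest distances from $j$ to members of $S$.
Deng \cite{deng} introduces the problem and gives a $(138+\eps)$-approximation by iterative rounding.

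The case $r=1$ is matroid median.
Krishnaswamy et al.\ \cite{kknss} give its first constant ratio, which is lowered in \cite{cl,swamy} and then to $7.081$ by Krishnaswamy, Li and Sandeep \cite{kls}.
Etesami \cite{etesami} obtains $1+2e$ for the special case of data placement.
The case of a uniform matroid is fault-tolerant $k$-median, for which Swamy and Shmoys \cite{ss} give a $4$-approximation.
Hajiaghayi et al.\ \cite{hhlls} give a $93$-approximation when each client has its own requirement.
Plain $k$-median is now much better understood: the ratio $2+\eps$ is achieved in \cite{cglss,bghlww}, and a recent preprint \cite{openai} reaches $1+2/e+\eps$, matching the known hardness.
These algorithms open a few extra facilities and later remove them, a step with no known counterpart for general matroids.

We prove two results.
\begin{itemize}
\item For every $r$, \ftm has a deterministic $(3+\eps)$-approximation (\cref{thm:three}).
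The algorithm is a short combinatorial auction.
It improves the above ratios for \ftm, for matroid median and for uniform fault-tolerant $k$-median.
\item For large $r$, every fractional solution can be rounded so that each facility keeps its opening probability and each client loses a factor of $2+O(r^{-1/24})$ in expectation (\cref{thm:two}).
The constant $2$ cannot be lowered for any $r$ (\cref{lem:gap}).
\end{itemize}
We do not determine the integrality gap for any fixed $r$, and we treat neither client-dependent requirements nor the knapsack variant of \cite{deng}.

Our auction resembles the greedy algorithm of Jain et al.\ \cite{jmmsv} and its fault-tolerant version \cite{ss}, except that it can evict facilities.
The eviction rule comes from ascending auctions \cite{kc,bdsv} and from streaming algorithms for matroids \cite{ck}.
Archer, Rajagopalan and Shmoys \cite{ars} earlier changed facility prices gradually to bound the gap of $k$-median by $3$.
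Charging an opening to the fractional facilities around it is suggested by \cite{bghlww}.
Our rounding uses the cycle moves of dependent rounding \cite{gkps,cvz}, applied to a laminar family as in \cite{bss,cl}.
Clients whose last few connections dominate their cost are the main obstacle there, as they are in \cite{hhlls,deng}.

\section{Fault-tolerant matroid median}

Let $\rk$ be the rank function of $\calM$ and let $k=\rk(\calF)$.
We assume that $k\geq r$ and that $\calM$ has no loops.
The following relaxation can be solved in polynomial time \cite{schrijver}.
\begin{alignat*}{1}
\text{min\quad}&\sum_{i\in\calF}f_iy_i+\sum_{j\in\calC}\sum_{i\in\calF}x_{ij}d(i,j)\tag{$\operatorname{M-LP}$}\label{lp}\\
\text{s.t.\quad}&\sum_{i\in\calF}x_{ij}=r\quad\forall j\in\calC\\
&0\leq x_{ij}\leq y_i\leq1\quad\forall i\in\calF,\ j\in\calC\\
&y(A)\leq\rk(A)\quad\forall A\subseteq\calF.
\end{alignat*}

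\subparagraph{Notation.}
We write $a_+=\max\{a,0\}$ and $y(A)=\sum_{i\in A}y_i$, and call $y(A)$ the \emph{mass} of $A$.
The fractional cost of client $j$ is $C_j=\sum_ix_{ij}d(i,j)$.
For a point $v\in\calC\cup\calF$, let $\ball(v,t)$ be the set of facilities within distance $t$ of $v$.
Let $\delta_l(v,S)$ be the $l$-th smallest distance from $v$ to $S$, or $\infty$ if $|S|<l$.
For every finite $\theta$, the function $v\mapsto\min\{\theta,\delta_l(v,S)\}$ is $1$-Lipschitz.

The standard star example for $k$-median extends to all $r$.

\begin{lemma}\label{lem:gap}
For every $r$, the integrality gap of \ref{lp} is at least $2$, even for uniform matroids and zero opening costs.
\end{lemma}
\begin{proof}
Take a star with $n\geq2$ unit edges.
Put one facility at the hub, put one client and $r$ facilities at each leaf, and let $k=nr-1$.
Opening mass $1/(n-1)$ at the hub and $r-1/(n-1)$ at each leaf is feasible and costs $n/(n-1)$.
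An integral solution that leaves the hub closed has a connection of length $2$.
One that opens the hub has at least two connections of positive length.
So every integral solution costs at least $2$.
\end{proof}

\section{The ascending price framework}

We maintain an independent set $S$ and a price for each of its members.
Clients bid for facilities, and a facility enters $S$ when the bids cover its opening cost and beat the price of the member it displaces.
Prices only rise, so bids that were too low at some moment are still too low at the end.

\subsection{Construction of the prices}

Fix an increment $\kappa>0$.
Given an independent set $S$ with prices $p_s>0$, define the \emph{ask} $\pi(i)$ of a facility $i$ as follows.
If $i\in S$, then $\pi(i)=p_i$.
If $i\notin S$ and $S+i$ is independent, then $\pi(i)=0$.
Otherwise $S+i$ contains a unique circuit, and $\pi(i)$ is the lowest price among its members other than $i$.

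To \emph{buy} $i$, we first compute $\pi(i)$.
In the last of the three cases we evict a member of the circuit whose price is $\pi(i)$.
We then put $i$ in $S$ and set $p_i=\pi(i)+\kappa$.
Buying a facility that is already open is allowed and only raises its price.
Every purchase keeps $S$ independent and increases $p(S)=\sum_{s\in S}p_s$ by exactly $\kappa$.

\begin{lemma}\label{lem:prices}
(i) A purchase decreases no ask.
(ii) Every $y$ feasible for \ref{lp} satisfies $\sum_iy_i\pi(i)\leq p(S)$.
\end{lemma}
\begin{proof}
For $\lambda>0$ let $S_\lambda=\{s\in S:p_s\geq\lambda\}$.
Then $\pi(i)\geq\lambda$ if and only if $i\in\spn(S_\lambda)$.
The set $S_\lambda$ loses a member only when some $i$ evicts an $s$ with $p_s\geq\lambda$.
In that case the whole circuit except $i$ lies in $S_\lambda$, and $i$ joins $S_\lambda$, so the span is unchanged.
This proves (i).
For (ii), $\sum_iy_i\pi(i)=\int_0^\infty y(\spn(S_\lambda))\,d\lambda\leq\int_0^\infty|S_\lambda|\,d\lambda=p(S)$.
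\end{proof}

\subsection{The auction}

Fix a cap $\Theta>0$.
The total bid for facility $i$ at level $\theta\in[0,\Theta]$ is
\[
B_i(\theta)=\sum_{j\in\calC}\big(\min\{\theta,\delta_r(j,S)\}-3d(i,j)\big)_+ .
\]
It is continuous, piecewise linear and non-decreasing in $\theta$, and $B_i(0)=0$.
\cref{alg:auction} always buys at the lowest possible level.

\begin{algorithm}[hbt!]
\caption{\textsc{ALG-Auction}}\label{alg:auction}
\DontPrintSemicolon
$S\leftarrow\emptyset$\;
\While{some $i\in\calF$ has $B_i(\Theta)\geq f_i+\pi(i)+\kappa$}{
find the smallest $\theta$ such that $B_i(\theta)=f_i+\pi(i)+\kappa$ for some $i$\;
buy this $i$\;
}
\Return $S$
\end{algorithm}

No price exceeds $|\calC|\Theta$, so there are at most $k|\calC|\Theta/\kappa$ purchases.

\subsection{Analysis}

From now on $S$, $p$ and $\pi$ refer to the end of the algorithm.
Order $S=\{s_1,\dots,s_m\}$ by the time of each facility's last purchase.
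Suppose the last purchase of $s_t$ is made at level $\theta_t$, and $S_t$ is the open set just before it.
Put $\theta_{m+1}=\Theta$ and $S_{m+1}=S$.
For each point $v$ and each $t\in[m+1]$, define
\[
E_t(v)=\min\{\theta_t,\delta_r(v,S_t)\}.
\]
The function $E_t$ is $1$-Lipschitz, and the analysis uses only three further facts about it.

\begin{lemma}\label{lem:record}
For every facility $a$, every point $v$ and every $t\in[m+1]$:
\begin{enumerate}
\item[(i)] if $t\leq m$, then $\sum_j(E_t(j)-3d(s_t,j))_+=f_{s_t}+p_{s_t}$;
\item[(ii)] $\sum_j(E_t(j)-3d(a,j))_+\leq f_a+\pi(a)+\kappa$;
\item[(iii)] fewer than $r$ of $s_1,\dots,s_{t-1}$ are at distance less than $E_t(v)$ from $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is the purchase rule.
Part (ii) holds with the ask of $a$ at time $t$, by the minimality of $\theta_t$ or by the stopping rule, and that ask is at most $\pi(a)$ by \cref{lem:prices}.
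Part (iii) holds because $s_1,\dots,s_{t-1}\in S_t$.
\end{proof}

Let $c_l(j)=\min\{\Theta,\delta_l(j,S)\}$.
The \emph{bill} of client $j$ is its capped service cost plus its bids for the surviving facilities:
\[
T_j=\sum_{l=1}^rc_l(j)+\sum_{t=1}^m\big(E_t(j)-3d(s_t,j)\big)_+ .
\]
We compare the bill with the bids that $j$ made for an arbitrary facility $a$ at $r$ moments.
It is essential that these moments depend on $a$ alone, so that \cref{lem:record}(ii) applies to them.

Fix $a$ and write $\rho_t=d(a,s_t)$.
Call $t\in[m]$ \emph{decisive} if $E_t(a)>2\rho_t$.

\begin{lemma}\label{lem:lists}
The decisive times can be partitioned into increasing lists $L_1,\dots,L_r$, some possibly empty, such that:
(i) if $t$ directly follows $u$ in a list, then $E_t(a)\leq\rho_u$;
(ii) if $u$ is the last entry of $L_l$, then $\delta_l(a,S)\leq\rho_u$.
\end{lemma}
\begin{proof}
Insert the decisive times in increasing order.
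When $t$ is inserted, \cref{lem:record}(iii) shows that some list is empty or ends in a time $u$ with $\rho_u\geq E_t(a)$.
Append $t$ to that list.
Finally, number the non-empty lists first, in non-decreasing order of the value $\rho_u$ of their last entries.
The last entries name distinct members of $S$, which gives (ii).
\end{proof}

Let $t_l(a)$ be the first entry of $L_l$, or $m+1$ if $L_l$ is empty.

\begin{lemma}\label{lem:bill}
For every facility $a$ and every client $j$,
\[
T_j\leq3r\,d(a,j)+\sum_{l=1}^r\big(E_{t_l(a)}(j)-3d(a,j)\big)_+ .
\]
\end{lemma}
\begin{proof}
Write $d=d(a,j)$, $d_t=d(s_t,j)$ and $c_l=c_l(j)$, and set
\[
\ell_t=\big(\min\{E_t(j),3d\}-d_t\big)_+,\qquad A_t=\big(E_t(j)-3d-2d_t\big)_+ .
\]
Considering $E_t(j)\leq3d$ and $E_t(j)>3d$ separately shows that $(E_t(j)-3d_t)_+\leq\ell_t+A_t$.
Hence
\begin{equation}\label{eq:split}
T_j\leq\Big(\sum_t\ell_t+\sum_l\min\{c_l,3d\}\Big)+\Big(\sum_tA_t+\sum_l(c_l-3d)_+\Big).
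\end{equation}

The first bracket is the integral over $z\in[0,3d)$ of
\[
\#\{t:d_t\leq z<E_t(j)\}+\#\{l:c_l>z\}.
\]
Let $n(z)=\#\{t:d_t\leq z\}$.
By \cref{lem:record}(iii), a time counted in the first term is among the first $r$ times with $d_t\leq z$.
So the first term is at most $\min\{r,n(z)\}$, and the second is at most $(r-n(z))_+$.
The first bracket is therefore at most $3rd$.

We turn to the second bracket.
If $A_t>0$, then $E_t(a)\geq E_t(j)-d>2d+2d_t\geq2\rho_t$, so only decisive times contribute to $\sum_tA_t$.
We claim that every decisive $u$ and every number $w\leq d+\rho_u$ satisfy
\begin{equation}\label{eq:step}
A_u+(w-3d)_+\leq(E_u(j)-3d)_+ .
\end{equation}
Note that $w-3d\leq\rho_u-2d$.
If $A_u=0$, then \eqref{eq:step} follows from $2(\rho_u-2d)<E_u(a)-4d\leq E_u(j)-3d$.
If $A_u>0$, it follows from $(\rho_u-2d)_+\leq d_u$.

By \cref{lem:lists}, we may take $w=E_t(j)$ when $t$ directly follows $u$ in a list, and $w=c_l$ when $u$ is the last entry of $L_l$.
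Summing \eqref{eq:step} along $L_l$ gives
\[
\sum_{u\in L_l}A_u+(c_l-3d)_+\leq\big(E_{t_l(a)}(j)-3d\big)_+ .
\]
This also holds when $L_l$ is empty, since $c_l\leq c_r=E_{m+1}(j)$.
Summing over $l$ bounds the second bracket of \eqref{eq:split}.
\end{proof}

\begin{theorem}\label{thm:three}
For every $\eps\in(0,1]$, \ftm has a deterministic $(3+\eps)$-approximation whose running time is polynomial in the input size and $1/\eps$.
The integrality gap of \ref{lp} is at most $3$.
\end{theorem}
\begin{proof}
Let $(x,y)$ be an optimal solution to \ref{lp}.
Multiply \cref{lem:bill} by $x_{aj}/r$ and sum over $a$ and $j$.
Using $\sum_ax_{aj}=r$, $x_{aj}\leq y_a$ and \cref{lem:record}(ii), we obtain
\[
\sum_jT_j\leq3\sum_jC_j+\sum_ay_a\big(f_a+\pi(a)+\kappa\big).
\]
By \cref{lem:record}(i), the left side equals $f(S)+p(S)+\sum_{j,l}c_l(j)$.
The prices cancel by \cref{lem:prices}(ii), leaving
\begin{equation}\label{eq:lmp}
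f(S)+\sum_j\sum_{l=1}^rc_l(j)\leq\sum_af_ay_a+3\sum_jC_j+k\kappa .
\end{equation}
Suppose the LP value $\Lambda$ is positive, and run the auction with $\Theta=5\Lambda$ and $\kappa=\eps\Lambda/k$.
There are at most $5k^2|\calC|/\eps$ purchases.
The right side of \eqref{eq:lmp} is at most $(3+\eps)\Lambda<\Theta$, so no $c_l(j)$ reaches the cap.
Thus $S$ is feasible and costs at most $(3+\eps)\Lambda$.
Letting $\eps\to0$ bounds the integrality gap.

If the LP value is zero, use the same parameters with any positive $\Lambda$ smaller than all positive distances and opening costs.
Then \eqref{eq:lmp} forces the cost of $S$ to be zero.
\end{proof}

\begin{remark}
The auction uses the LP only to set the scale of $\Theta$ and $\kappa$.
By \eqref{eq:lmp}, the factor $3$ is lost only on the service costs.
\end{remark}

\section{Large requirements}

In this section we reach the bound of \cref{lem:gap} in the limit.

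\begin{theorem}\label{thm:two}
Let $r$ exceed a suitable absolute constant.
Given a feasible solution $(x,y)$ to \ref{lp}, one can sample in polynomial time an independent set $S$ such that $\Pr[i\in S]=y_i$ for every facility $i$, and
\[
\E[d_r(j,S)]\leq\big(2+O(r^{-1/24})\big)\,C_j\qquad\text{for every client }j.
\]
Consequently, the integrality gap of \ref{lp} tends to $2$ as $r\to\infty$.
\end{theorem}

Two kinds of clients pull in opposite directions.
A client whose mass is spread out tolerates an error of order $\sqrt r$ in the number of open facilities near it, so it only needs concentration.
A client with almost all of its mass very close by pays only for its last few connections, so it needs the number of open facilities around it to be exactly right.
Imposing exact counts together with the matroid can destroy concentration.
We therefore impose them around each center only up to a random radius, whose distribution balances the two kinds of clients.

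Put $\eps=1/\lfloor r^{1/24}\rfloor$ and $\eta=\eps^4$.
Thus $\eps$ is small and $r\geq\eps^{-24}$.
All constants hidden in $O(\cdot)$ are absolute.

\subparagraph{Solution-dependent notation.}
For each client $j$, order the facilities by distance from $j$.
Let $N_j$ and $I_j$ be the shortest prefixes of mass at least $r$ and at least $(1-\eta)r$, respectively.
Then $y(N_j)<r+1$ and $y(N_j\setminus I_j)\leq2\eta r$.
We may assume that $x$ serves $j$ greedily in this order, so $x_{ij}=y_i$ for every member of $N_j$ but the last.
Let $R_j(\mu)$ be the smallest $t$ with $y(\ball(j,t))\geq\mu$, and let $h_j=R_j((1-\eta)r)$.

The fractional and integral \emph{shortfalls} of $j$ at radius $t$ are
\[
Z_j(t)=\big(r-y(\ball(j,t))\big)_+=\sum_{i:\,d(i,j)>t}x_{ij},\qquad
\phi_j(t)=\big(r-|S\cap\ball(j,t)|\big)_+ .
\]
Both are non-increasing, and $C_j=\int_0^\infty Z_j$ and $d_r(j,S)=\int_0^\infty\phi_j$.
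In particular,
\begin{equation}\label{eq:markov}
C_j\geq\eta rh_j\qquad\text{and}\qquad C_j\geq\tfrac35\,r\,R_j(2r/5).
\end{equation}

\subsection{Construction of the family \texorpdfstring{$\calL$}{L}}

Scan the clients in non-decreasing order of $h_j$, and make $j$ a \emph{center} unless an earlier center lies within distance $h_j/\eps$.
Every client $j$ then has a center $c$ with $h_c\leq h_j$ and $d(j,c)\leq h_j/\eps$.
Distinct centers satisfy
\begin{equation}\label{eq:sep}
\max\{h_c,h_{c'}\}<\eps\,d(c,c').
\end{equation}
Let $g_c$ be the distance from $c$ to the nearest other center, or $\infty$ if there is none.
We give each center a \emph{cell} $K_c$ with $I_c\subseteq K_c\subseteq N_c$.

If $R_c(r)\leq\eps g_c$, we call $c$ \emph{isolated} and set $K_c=N_c$.

Otherwise $c$ is \emph{crowded}, and we put $b_c=R_c(4r/3)$.
For another center $c'$, the sets $I_c$ and $I_{c'}$ are disjoint and have total mass above $4r/3$.
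Hence
\begin{equation}\label{eq:b}
\eps g_c<b_c\leq(1+\eps)g_c .
\end{equation}
Draw $\xi_c\in[0,1]$ uniformly, independently for each crowded center, and let $u_c$ be the point of $[\eps,\frac12-\eps]$ nearest to $\xi_c/(1+\xi_c)$.
Set
\[
K_c=I_c\cup\{i\in N_c:d(i,c)\leq u_cb_c\}.
\]
Then $\Pr[u_c=\eps]\geq\eps$.
For $i\in N_c\setminus I_c$ and $z=d(i,c)/b_c$, we have
\begin{equation}\label{eq:cut}
\Pr[i\notin K_c]=
\begin{cases}
0&z\leq\eps,\\
z/(1-z)&\eps<z\leq\frac12-\eps,\\
1&z>\frac12-\eps.
\end{cases}
\end{equation}

Let $\bar K_c$ be the largest possible value of $K_c$.
By \eqref{eq:sep} and \eqref{eq:b}, its members are at distance less than $g_c/2$ from $c$, so the sets $\bar K_c$ are pairwise disjoint.

Call the integer powers of $1+\eps$ \emph{grid radii}.
The family $\calL$ consists of the distinct sets among $I_c$ and $K_c\cap\ball(c,t)$, over all centers $c$ and all grid radii $t\geq h_c$.
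It is laminar, and its maximal members are the cells.
A facility is \emph{free} if it lies in no cell.
The \emph{atom} of $A\in\calL$ is the set of facilities whose smallest containing member is $A$.
The free facilities form one more atom.

\subsection{Obtaining an integral solution}

Rounding within the intersection of two matroids does not give negative correlation in general, but it can be made to do so inside each atom.
Write $X_i$ for the indicator of $i\in S$.

\begin{lemma}\label{lem:round}
For fixed cells, one can sample in polynomial time an independent set $S$ with the following properties.
\begin{enumerate}
\item[(i)] $\E[X_i]=y_i$ for all $i$, and $|S\cap A|\in\{\lfloor y(A)\rfloor,\lceil y(A)\rceil\}$ for all $A\in\calL$.
\item[(ii)] If $U$ lies within one atom, then $\operatorname{Var}|S\cap U|\leq y(U)$.
\item[(iii)] If $U$ is a set of free facilities and $K$ is a cell, then $\E\big[2^{-|S\cap U|}\big]\leq e^{-y(U)/2}$ and
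\[
\E\Big[\big(\lceil y(K)\rceil-|S\cap K|\big)\,2^{-|S\cap U|}\Big]\leq\big(\lceil y(K)\rceil-y(K)\big)\,e^{-y(U)/2}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Add $k$ dummy coloops to $\calM$, truncate to rank $k$, and spread mass $k-y(\calF)$ evenly over the dummies.
Now $y$ lies in the base polytope.
The dummies count as free and are discarded at the end.

Starting from $z=y$, we repeat the following step.
Take a maximal chain of sets $T$ with $z(T)=\rk(T)$, and call its consecutive differences \emph{blocks}.
By uncrossing, the equalities of this chain imply all tight rank constraints \cite{schrijver}.
Form a network whose nodes are the blocks, the members of $\calL$, and a root.
Each element $i$ is an arc with flow $z_i$, from its block to the smallest member of $\calL$ containing it, or to the root if it is free.
Each $A\in\calL$ has an arc with flow $z(A)$ to its parent in $\calL$, or to the root if it is a cell.

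The net flow at every node is an integer, so no node meets exactly one fractional arc.
If any arc is fractional, the fractional arcs therefore contain a simple undirected cycle.
Pushing flow around it preserves the mass of every block, so a small push in either direction stays in the minimal face containing $z$.
In each direction, push until an arc becomes integral or a new rank constraint becomes tight.
Choose between the two endpoints at random so that the expected change is zero.

The chain and the step lengths are found by submodular function minimization \cite{schrijver}.
Each step makes an arc integral or lowers the dimension of the minimal face, so we reach a base after polynomially many steps.
Integral arcs never change and $z$ is a martingale, which gives (i).

The arcs of an atom all enter the same node.
For the free atom this node is the root, which the arcs of the cells also enter.
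A simple cycle changes at most two of the arcs entering a node, and if it changes two, it moves them in opposite directions.
Consider a product of non-negative, non-increasing affine functions of distinct arcs entering one node.
It is concave along every step, so it is a supermartingale.
Applied to $(1-z_i)(1-z_{i'})$, this shows that covariances within an atom are non-positive, which gives (ii).
Applied to $\prod_{i\in U}(1-z_i/2)$, with and without the factor $\lceil y(K)\rceil-z(K)$, it gives (iii).
\end{proof}

The algorithm draws the cells and then applies \cref{lem:round}.
Since $r$ is an integer, part (i) implies
\begin{equation}\label{eq:exact}
\E\big[(r-|S\cap A|)_+\bigm|\text{cells}\big]=(r-y(A))_+\qquad\forall A\in\calL .
\end{equation}
It also shows that every $I_c$ contains more than $(1-\eta)r-1\geq r/2$ open facilities.
If there is only one center, it is isolated and its cell contains at least $r$ open facilities.
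Thus $|S|\geq r$ always.

\subsection{Analysis}

We first show that a crowded center almost always makes up the shortfall of its cell at distance about $b_c$.
The bound must be proportional to that shortfall, which may be arbitrarily small.

\begin{lemma}\label{lem:backup}
Let $c$ be crowded, $b=b_c$ and $q=\sum_{i\notin K_c}x_{ic}$.
Then
\[
\int_{(1+5\eps)b}^\infty\E[\phi_c(t)]\,dt\leq O(\eps^2)\,b\,\E[q].
\]
\end{lemma}
\begin{proof}
The ball of radius $(1+\eps)g_c$ around $c$ contains $I_c$ and $I_{c'}$ for the nearest other center $c'$, so $\phi_c$ vanishes from that radius on.
If $g_c\leq(1+3\eps)b$, the integral is zero, so assume otherwise.
By \eqref{eq:b}, the range of integration has length at most $2b/\eps$.
It therefore suffices to prove that $\E[\phi_c(b)]\leq O(\eps^3)\,\E[q]$.

Let $W=\ball(c,b)\setminus N_c$, so $y(W)\geq r/4$.
For $i\in W$ and a center $c'\neq c$,
\[
d(i,c')\geq d(c,c')-b>2\eps\,d(c,c').
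\]
Hence $i\notin I_{c'}$, and $i\notin K_{c'}$ if $c'$ is isolated.
If $c'$ is crowded, then $d(i,c')>\eps b_{c'}$ by \eqref{eq:b}, so $i\notin K_{c'}$ whenever $u_{c'}=\eps$.

Let $\Phi$ be the mass of the free facilities in $W$.
It is independent of $u_c$.
It is at least the mass of the part of $W$ outside all sets $\bar K_{c'}$, plus $y(W\cap\bar K_{c'})$ for each crowded $c'$ with $u_{c'}=\eps$.
These last terms are independent, and each is at most $y(N_{c'}\setminus I_{c'})\leq2\eta r$.
So this lower bound on $\Phi$ has some mean $\mu\geq\eps r/4$ and variance at most $2\eta r\mu$.
Chebyshev's inequality gives
\[
\Pr[\Phi<\eps r/8]\leq8\eta r/\mu\leq32\eps^3 .
\]

Now condition on the cells.
Let $Q=(r-|S\cap K_c|)_+$, and let $Y$ be the number of open free facilities in $W$.
We have $Q\leq\eta r+1$, and $\E[Q]=(r-y(K_c))_+=q$ by \eqref{eq:exact}.
If $q=0$, then $Q=0$.
If $0<q<1$, then $Q=\lceil y(K_c)\rceil-|S\cap K_c|$.
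If $q\geq1$, then $Q\leq2q$.
In each case \cref{lem:round}(iii) gives $\E[Q\,2^{-Y}]\leq2q\,e^{-\Phi/2}$.
Since $\phi_c(b)\leq(Q-Y)_+\leq2^{\eta r+1}Q\,2^{-Y}$, we get
\[
\E[\phi_c(b)\mid\text{cells}]\leq2^{\eta r+2}e^{-\eps r/16}\,q\leq\eps^3q\qquad\text{when }\Phi\geq\eps r/8 .
\]
When $\Phi<\eps r/8$, this expectation is still at most $q$.
As $q$ depends only on $u_c$, it is independent of $\Phi$, and the claim follows.
\end{proof}

Fix a client $j$ for the rest of the section, and write $h=h_j$ and $t_0=2h/\eps^5$.
For each center $c'$, put $\Delta(c')=d(j,c')+h_{c'}$.
Let $c$ be a center minimizing this quantity, and let $\Delta$ be its minimum over the other centers, or $\infty$ if there are none.
Then
\begin{equation}\label{eq:own}
d(j,c)+h_c\leq2h/\eps,\qquad\text{and}\qquad\phi_j(t)=0\ \text{ for }t\geq\Delta .
\end{equation}
Call a facility \emph{foreign} if it lies in a cell other than $K_c$, and \emph{native} otherwise.
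The next lemma shows that, up to radius $t_0$, native facilities serve $j$ as well as they do in the LP.

\begin{lemma}\label{lem:low}
For every choice of cells and every $\tau\in[0,t_0]$,
\[
\E\Big[\int_0^\tau\phi_j\Bigm|\textnormal{cells}\Big]\leq\sum_{i\textnormal{ native}}x_{ij}\min\{d(i,j),\tau\}+\tau\sum_{i\textnormal{ foreign}}x_{ij}+O(\eps)\,C_j .
\]
\end{lemma}
\begin{proof}
We may assume $h>0$.
Let $\sigma=\eps\eta h$ and let $t_1$ be the largest grid radius not above $\sigma$.
Put $P=K_c\cap\ball(c,t_1)$ if $t_1\geq h_c$, and $P=\emptyset$ otherwise.

Fix $t\leq t_0$, and let $U$ be the set of native facilities of $N_j$ within distance $t$ of $j$.
If $U$ meets $P$, then $P\subseteq\ball(j,t+2\sigma)$, and $P$ contains at least $y(U\cap P)-1$ open facilities.

The members of $U\setminus P$ are free or lie in $K_c\cap\ball(c,2t_0)$.
They therefore meet only the free atom, the atom of $I_c$, and the atoms belonging to grid radii between $t_1$ and $2(1+\eps)t_0$.
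That makes $O(\eps^{-1}\log(1/\eps))$ atoms.
By \cref{lem:round}(ii), the number of open members of $U$ in each of them deviates from its mean by at most $\sqrt{r+1}$ in expectation.
Since $y(U)\geq\sum_{i\in U}x_{ij}$, we obtain
\[
\E[\phi_j(t+2\sigma)\mid\text{cells}]\leq\sum_{i\notin U}x_{ij}+O\big(\eps^{-1}\log(1/\eps)\sqrt r\big).
\]
Integrate over $t\in[0,\tau]$.
The sums give the two main terms of the lemma.
By \eqref{eq:markov}, the shift by $2\sigma$ costs at most $2\sigma r\leq2\eps C_j$, and the error term contributes
\[
O\big(\eps^{-6}\log(1/\eps)\,h\sqrt r\big)=O\big(\eps^{-10}\log(1/\eps)\,r^{-1/2}\big)\,C_j=O(\eps)\,C_j .\qedhere
\]
\end{proof}

We distinguish two cases, according to whether a second center lies within radius $t_0$.

\begin{lemma}\label{lem:near}
If $\Delta\leq t_0$, then $\E[d_r(j,S)]\leq(5/3+O(\eps))\,C_j$.
\end{lemma}
\begin{proof}
Let $c'\neq c$ be a center.
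We have $d(c,c')\leq2\Delta(c')$, so $h_{c'}\leq2\eps\Delta(c')$ by \eqref{eq:sep}.
For any facility $i$, the triangle inequality gives $\Delta(c')\leq d(i,j)+d(i,c')+h_{c'}$.
Hence
\begin{equation}\label{eq:foreign}
\Delta\leq\frac{d(i,j)+d(i,c')}{1-2\eps}.
\end{equation}
Suppose $i\in I_{c'}$, or $c'$ is isolated and $i\in K_{c'}$.
Then $d(i,c')\leq\eps\,d(c,c')\leq2\eps\Delta(c')$, and the same inequality gives
\begin{equation}\label{eq:inner}
\Delta\leq\frac{d(i,j)}{1-4\eps}.
\end{equation}

Let $\varrho=R_j(2r/5)$, so that $r\varrho\leq\frac53C_j$ by \eqref{eq:markov}.
If $\ball(j,\varrho)$ meets $I_{c'}$ for some $c'\neq c$, then \eqref{eq:own} and \eqref{eq:inner} give $d_r(j,S)\leq r\Delta\leq r\varrho/(1-4\eps)$, and we are done.
Assume this does not happen.

Apply \cref{lem:low} with $\tau=\Delta$.
Each facility $i$ is charged, with weight $x_{ij}$, at most $d(i,j)$ if it is native and $\Delta$ if it is foreign.
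We claim that its expected charge is at most
\begin{equation}\label{eq:charge}
\frac{d(i,j)+s/4}{1-4\eps},\qquad\text{where }s=d(i,j)+\varrho .
\end{equation}
By \eqref{eq:inner}, we only need to consider $i\in\bar K_{c'}\setminus I_{c'}$ for a crowded $c'\neq c$.
This center is unique.
Write $w=d(i,c')$ and $b=b_{c'}$.
By \eqref{eq:foreign}, it suffices to show that $w\Pr[i\in K_{c'}]\leq s/4$.

The ball of radius $w+s$ around $c'$ contains the disjoint sets $I_{c'}$ and $\ball(j,\varrho)$, whose total mass exceeds $4r/3$.
So $b\leq w+s$.
If $w\leq\eps b$, this gives $w\leq\eps s/(1-\eps)\leq s/4$.
Otherwise $\eps<w/b\leq\frac12-\eps$, and \eqref{eq:cut} gives
\[
w\Pr[i\in K_{c'}]=w\Big(1-\frac{w}{b-w}\Big)\leq w\Big(1-\frac ws\Big)\leq\frac s4 .
\]
This proves \eqref{eq:charge}.
Summing with the weights $x_{ij}$ gives at most $(1+O(\eps))(\frac54C_j+\frac14r\varrho)$, which is at most $(\frac53+O(\eps))C_j$.
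\end{proof}

\begin{lemma}\label{lem:far}
If $\Delta>t_0$, then $\E[d_r(j,S)]\leq(2+O(\eps))\,C_j$.
\end{lemma}
\begin{proof}
Put $\tau=\eps^3t_0=2h/\eps^2$ and $\gamma=d(j,c)$.
By \eqref{eq:own}, $\gamma+h_c\leq\eps\tau$.
Every other center $c'$ satisfies $\Delta\leq\gamma+(1+\eps)d(c,c')$, so
\begin{equation}\label{eq:gfar}
g_c\geq\tau/(2\eps^3).
\end{equation}
A member of $K_{c'}$ is within $d(c,c')/2$ of $c'$, so every foreign facility is at distance at least $g_c/2-\gamma\geq\tau$ from $j$.
\cref{lem:low} then gives
\begin{equation}\label{eq:lowpart}
\int_0^\tau\E[\phi_j]\leq\int_0^\tau Z_j+O(\eps)\,C_j .
\end{equation}

At larger radii we replace $j$ by $c$, using $\phi_j(t+\gamma)\leq\phi_c(t)$ and $Z_c(t)\leq Z_j(t-\gamma)$.
For $t>\tau-\gamma$ there is a grid radius $t'\in(t/(1+\eps),t]$, and it satisfies $t'\geq h_c$.
Applying \eqref{eq:exact} to $K_c\cap\ball(c,t')$ gives
\begin{equation}\label{eq:high}
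\E[\phi_c(t)]\leq Z_c\Big(\frac t{1+\eps}\Big)+\sum_{i:\,d(i,c)\leq t}x_{ic}\Pr[i\notin K_c].
\end{equation}
The integral of the first term over $t>\tau-\gamma$ is at most
\begin{equation}\label{eq:highpart}
(1+\eps)\int_{(1-3\eps)\tau}^\infty Z_j\leq\int_\tau^\infty Z_j+O(\eps)\,C_j ,
\end{equation}
because $Z_j$ is non-increasing.
The bounds \eqref{eq:lowpart} and \eqref{eq:highpart} add up to $(1+O(\eps))C_j$.
If $c$ is isolated, the second term of \eqref{eq:high} vanishes and we are done.

Suppose $c$ is crowded, and let $b=b_c$.
Use \eqref{eq:high} for $t\leq(1+5\eps)b$ and \cref{lem:backup} beyond that.
Every $i\in N_c$ has $d(i,c)\leq b$, so the cost not yet counted is at most
\[
\sum_ix_{ic}\Pr[i\notin K_c]\,\big(b-d(i,c)+O(\eps)b\big)\leq(1+O(\eps))\sum_{i:\,d(i,c)>\eps b}x_{ic}\,d(i,c).
\]
The inequality holds term by term.
Indeed, with $z=d(i,c)/b$, \eqref{eq:cut} shows that $(1-z+O(\eps))\Pr[i\notin K_c]$ is zero for $z\leq\eps$ and at most $(1+O(\eps))z$ otherwise.

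Finally, \eqref{eq:b} and \eqref{eq:gfar} give $\gamma\leq\eps\tau\leq2\eps^3b\leq\eps^2b$.
The last sum therefore equals
\[
\eps b\,Z_c(\eps b)+\int_{\eps b}^\infty Z_c\ \leq\ \eps b\,Z_j(\eps b-\gamma)+\int_{\eps b-\gamma}^\infty Z_j\ \leq\ \frac{C_j}{1-\eps}.
\]
The total is $(2+O(\eps))C_j$.
\end{proof}

\begin{proof}[Proof of \cref{thm:two}]
\cref{lem:round}(i) gives the opening probabilities, and \cref{lem:near,lem:far} give the service costs, since $\eps=O(r^{-1/24})$.
For an optimal $(x,y)$, the expected cost is thus at most $2+O(r^{-1/24})$ times the LP value.
The matching lower bound is \cref{lem:gap}.
\end{proof}

\begin{remark}
Both algorithms need a common requirement.
In the auction, the same $r$ lists of \cref{lem:lists} must serve every client.
In the rounding, any two sets $I_c$ must hold enough open facilities for every client.
It remains open whether the gap equals $2$ for every $r$, and whether \cref{thm:three} extends to client-dependent requirements.
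\end{remark}

\begin{thebibliography}{99}\small
\bibitem{ars} A.~Archer, R.~Rajagopalan and D.~B. Shmoys. Lagrangian relaxation for the $k$-median problem: new insights and continuity properties. In \emph{ESA}, 2003.
\bibitem{bdsv} S.~Bikhchandani, S.~de Vries, J.~Schummer and R.~V. Vohra. An ascending Vickrey auction for selling bases of a matroid. \emph{Operations Research}, 59(2), 2011.
\bibitem{bghlww} J.~Byrka, Y.~Guo, Y.~Hu, S.~Li, C.~Wan and Z.~Wang. $k$-Clustering via iterative randomized rounding. arXiv:2604.06046, 2026.
\bibitem{bss} J.~Byrka, A.~Srinivasan and C.~Swamy. Fault-tolerant facility location: a randomized dependent LP-rounding algorithm. In \emph{IPCO}, 2010.
\bibitem{ck} A.~Chakrabarti and S.~Kale. Submodular maximization meets streaming: matchings, matroids, and more. \emph{Mathematical Programming}, 154, 2015.
\bibitem{cl} M.~Charikar and S.~Li. A dependent LP-rounding approach for the $k$-median problem. In \emph{ICALP}, 2012.
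\bibitem{cvz} C.~Chekuri, J.~Vondr\'ak and R.~Zenklusen. Dependent randomized rounding via exchange properties of combinatorial structures. In \emph{FOCS}, 2010.
\bibitem{cglss} V.~Cohen-Addad, F.~Grandoni, E.~Lee, C.~Schwiegelshohn and O.~Svensson. A $(2+\varepsilon)$-approximation algorithm for metric $k$-median. In \emph{STOC}, 2025.
\bibitem{deng} S.~Deng. Constant approximation for fault-tolerant median problems via iterative rounding. arXiv:2205.04744, 2022.
\bibitem{etesami} S.~R. Etesami. An improved $(1+2e)$-approximation algorithm for metric data placement. arXiv:2611.13224, 2026.
\bibitem{gkps} R.~Gandhi, S.~Khuller, S.~Parthasarathy and A.~Srinivasan. Dependent rounding and its applications to approximation algorithms. \emph{Journal of the ACM}, 53(3), 2006.
\bibitem{hhlls} M.~Hajiaghayi, W.~Hu, J.~Li, S.~Li and B.~Saha. A constant factor approximation algorithm for fault-tolerant $k$-median. \emph{ACM Transactions on Algorithms}, 12(3), 2016.
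\bibitem{jmmsv} K.~Jain, M.~Mahdian, E.~Markakis, A.~Saberi and V.~V. Vazirani. Greedy facility location algorithms analyzed using dual fitting with factor-revealing LP. \emph{Journal of the ACM}, 50(6), 2003.
\bibitem{kc} A.~S. Kelso and V.~P. Crawford. Job matching, coalition formation, and gross substitutes. \emph{Econometrica}, 50(6), 1982.
\bibitem{kknss} R.~Krishnaswamy, A.~Kumar, V.~Nagarajan, Y.~Sabharwal and B.~Saha. The matroid median problem. In \emph{SODA}, 2011.
\bibitem{kls} R.~Krishnaswamy, S.~Li and S.~Sandeep. Constant approximation for $k$-median and $k$-means with outliers via iterative rounding. In \emph{STOC}, 2018.
\bibitem{openai} OpenAI. The approximation threshold for metric $k$-median. Preprint, \url{https://github.com/openai/math}, September 2026.
\bibitem{schrijver} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
\bibitem{swamy} C.~Swamy. Improved approximation algorithms for matroid and knapsack median problems and applications. \emph{ACM Transactions on Algorithms}, 12(4), 2016.
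\bibitem{ss} C.~Swamy and D.~B. Shmoys. Fault-tolerant facility location. \emph{ACM Transactions on Algorithms}, 4(4), 2008.
\end{thebibliography}

\end{document}
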